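# Exact critical behaviour and non-perturbative phase diagram of the modular invariant Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two dimensional $\mathbb Z_p$ Coulomb gas with a topological term beyond lowest order in the fugacities. For $p=2$ the lattice gas is an eight-vertex model at every value of its complex coupling $z$. We obtain its free energy, correlation length and complete phase diagram. The exponent $\nu$ varies continuously along each transition line, and the triple points are essential singularities. For $p=4$ the renormalization flow opens the known transition points into arcs. For every $p$ we prove that the oblique phases exist and bound their boundaries by circles. For $p\ge16$ we prove that a massless phase separates them.

## 1. Introduction

Kramers–Wannier duality exchanges the electric and magnetic charges of a two dimensional Coulomb gas. When two such gases are coupled by a $\theta$ term, the duality grows into the modular group $SL(2,\mathbb Z)$ (Cardy and Rabinovici 1982, Cardy 1982). This suggests an infinite hierarchy of oblique phases, one for each condensed charge $(n,m)$. A similar hierarchy occurs in the quantum Hall effect (Lütken and Ross 1992), where it has been linked to the superuniversality of the plateau transitions (Kivelson *et al* 1992).

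Carpentier (1999) derived modular covariant scaling equations for this gas at small fugacity. In his diagram each phase fills a disc tangent to the real axis. For $p=4$ the discs touch at isolated points, to which he assigned a Kosterlitz–Thouless singularity. For $p<4$ they overlap, and the transitions are out of reach of the expansion.

Cristofano *et al* (2000) carried out a related analysis with a background charge. Katayama and Tanizaki (2025) made the dualities exact on the lattice, classified the gapped phases, and conjectured the phase diagram from scaling dimensions. Choi *et al* (2026) and Katayama *et al* (2026) have extended the study of the symmetries. To our knowledge, the phase diagram at general $\theta$ has not been established non-perturbatively for any $p\geq2$.

This article gives three results.

1. **For $p=2$ the lattice gas is solved for all $z$.** This result is exact, given the known solution of the eight-vertex model.
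2. **For $p=4$ direct transitions occupy arcs of nonzero length**, with power law singularities. This is a renormalization group result, controlled at small fugacity.
3. **For every $p$ the correlations at any $\theta$ are bounded above and below by those of the ordinary clock model.** This result is rigorous. At large $p$ it fixes the phase diagram, in terms of the clock thresholds, outside a set of hyperbolic area $O(p^{-3})$ per fundamental domain.

Section 2 defines the model and removes its complex weights. Sections 3, 4 and 5 derive the three results, and section 6 returns to the quantum Hall analogy.

## 2. Electromagnetic Coulomb gas on the lattice

### 2.1. Villain model and theta term

We use Carpentier's couplings
$$z=t+ix,\qquad t=p\theta/2\pi,\qquad x=p/g ,$$
for which a charge $(n,m)$ has the bare dimension
$$\Delta_{n,m}=\frac p2\,Q_z(n,m),\qquad Q_z(n,m)=\frac{|n+mz|^2}{x}. \tag{1}$$

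We take his two component Villain action at fugacity $y=1$ and keep the charges of both flavours. The sum over electric charges then turns the two fields into $\mathbb Z_p$ spins. Following the discretization of the $\theta$ term by Katayama and Tanizaki, we put the first spin on the sites of the square lattice and the second on the dual sites.

Consider a box with $V$ sites and $E$ oriented links. Let $u_e\in\mathbb Z$ be the Villain gradient of the first spin along the link $e$, and $v_e\in\mathbb Z$ that of the second spin across it. These fields range over
$$L=\{u:\ \operatorname{curl}u\equiv0 \bmod p\},\qquad \tilde L=\{v:\ \operatorname{div}v\equiv0 \bmod p\}.$$
The partition function is
$$Z(z)=\sum_{u\in L,\ v\in\tilde L}e^{\mathcal A},\qquad \mathcal A=-\frac\pi p\sum_e\left[x(u_e^2+v_e^2)-2it\,u_ev_e\right]. \tag{2}$$

The phases are probed by fractional test charges $\pm(n,m)/p$ at two sites $\mathbf r,\mathbf r'$. If $P$ is the signed indicator of a path between the sites, their correlation is
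$$G_{n,m}(\mathbf r,\mathbf r')=\frac1Z\sum_{u\in L,\ v\in\tilde L+mP}e^{\mathcal A+2\pi i\,nP\cdot u/p}. \tag{3}$$
It depends on $(n,m)$ only modulo $p$. In infinite volume, we call a test charge *screened* if $\inf_{\mathbf r,\mathbf r'}G_{n,m}>0$, and *confined* if $G_{n,m}$ decays exponentially.

For coprime $n,m$, the oblique phase $(n,m)$ is the one in which the multiples of $(n,m)$ are screened and all other test charges are confined.

### 2.2. A representation with positive weights

For free bosons on a two-torus, dualizing one boson turns the $\theta$ angle into an off-diagonal metric (see Giveon *et al* 1994). The same step can be carried out on the interacting model (2).

The lattice $\tilde L$ has index $p^{V-1}$ in $\mathbb Z^E$. Its dual lattice is $L/p$, because the two pair integrally and have reciprocal covolumes. We apply Poisson summation to $v$, using
$$\int dv\ e^{-\pi xv^2/p+2\pi i(u'+tu)v/p}=\sqrt{p/x}\ e^{-\pi(u'+tu)^2/(px)} .$$
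This gives
$$Z(z)=p^{1-V}\Big(\frac px\Big)^{E/2}\sum_{u',u\in L}\exp\Big(-\frac\pi p\sum_eQ_z(u'_e,u_e)\Big), \tag{4}$$
$$G_{n,m}=\Big\langle\cos\frac{2\pi}p\,P\cdot(nu-mu')\Big\rangle . \tag{5}$$
The average is taken with the weights of (4), which are positive. The gas is therefore a nearest neighbour model of spins in $\mathbb Z_p^2$ with free boundary conditions.

### 2.3. Symmetries

Let $Mz=(Az+B)/(Cz+D)$ be a modular transformation, and put $M^\sharp(n,m)=(Dn+Bm,\ Cn+Am)$. From (1), $Q_{Mz}=Q_z\circ M^\sharp$. The map $M^\sharp$ preserves both $L\times L$ and the pairing $nu-mu'$. Hence $x^{E/2}Z$ is modular invariant in every box, and
$$G_{n,m}(Mz)=G_{M^\sharp(n,m)}(z). \tag{6}$$
It is thus enough to study the domain $\mathcal F=\{|t|\le\frac12,\ |z|\ge1\}$.

In the representation (4), a modular transformation only relabels the spin on each site. It therefore commutes exactly with renormalization by decimation.

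## 3. Exact solution for $p=2$

### 3.1. Eight-vertex weights

For $p=2$ both spins are Ising variables. They fix the parities of $u_e$ and $v_e$, and the remaining sums are independent from link to link. With $\alpha_\pm=(u\pm v)/2$, the action of one link is
$$-\frac\pi2\left[x(u^2+v^2)-2it\,uv\right]=i\pi z\,\alpha_+^2-i\pi\bar z\,\alpha_-^2 .$$

There are three cases. If $u$ and $v$ are both even, $\alpha_\pm$ are integers with even sum. If both are odd, $\alpha_\pm$ are integers with odd sum. Otherwise $\alpha_\pm$ are half-integers, and $\alpha_-\to-\alpha_-$ exchanges the two mixed parities. In terms of the Jacobi constants $\theta_j(z)$ of nome $e^{i\pi z}$, the respective sums are
$$a=\tfrac12\left(|\theta_3|^2+|\theta_4|^2\right),\qquad b=\tfrac12\left(|\theta_3|^2-|\theta_4|^2\right),\qquad c=d=\tfrac12|\theta_2|^2 . \tag{7}$$

Two Ising models on dual lattices, coupled through their crossing links, form an eight-vertex model on the medial lattice (Wu 1971, Kadanoff and Wegner 1971). The weights $c$ and $d$ are interchanged between horizontal and vertical links. Here they are equal, so the model is the homogeneous one solved by Baxter (1972).

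Its free energy is unchanged by permutations and sign changes of the four numbers $(a\pm b)/2$ and $(c\pm d)/2$ (Fan and Wu 1970). For the weights (7) these are
$$(w_1,w_2,w_3,w_4)=\tfrac12\left(|\theta_3|^2,\ |\theta_4|^2,\ |\theta_2|^2,\ 0\right). \tag{8}$$
The modular group permutes the first three, up to a common factor, so it acts through the Fan–Wu symmetry. Note that $z$ is not Baxter's elliptic parameter, whose modular transformations were studied by Ercolessi *et al* (2013).

### 3.2. Free energy and phase diagram

We recall the results we need. For $w_1>w_2>w_3>w_4=0$, define a modulus $l$ and an argument $0<\zeta<K$ by
$$\operatorname{cn}(\zeta,l)=w_3/w_1,\qquad \operatorname{dn}(\zeta,l)=w_3/w_2 .$$
Here $K,K'$ are the complete elliptic integrals of modulus $l$. Set
$$\Lambda=\pi\zeta/K',\qquad \tau=\pi K/K',\qquad \mu=\pi\zeta/K .$$
The free energy is (Baxter 1972)
$$\lim\frac{\ln Z}E=\ln(w_1+w_2)+2\sum_{j\ge1}\frac{\sinh^2 j(\tau-\Lambda)\,(\cosh j\Lambda-1)}{j\,\sinh 2j\tau\,\cosh j\Lambda}. \tag{9}$$

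The model is ordered as long as $w_2>w_3$, including at $w_1=w_2$, and it is critical at $w_2=w_3$. Let $k$ be the elliptic modulus of nome $e^{-2\Lambda}$. For $\mu\le\pi/2$, the correlation length and the magnetization are
$$\xi^{-1}=-\ln k,\qquad \mathcal M=(1-k^2)^{1/8} \tag{10}$$
(Johnson *et al* 1973, Barber and Baxter 1973, Baxter 1982). Our $\xi^{-1}$ is the gap of the transfer matrix per row of the medial lattice. Some authors quote half this value.

We now insert (8). The modular function $\lambda=\theta_2^4/\theta_3^4$ satisfies $1-\lambda=\theta_4^4/\theta_3^4$. It maps $\mathcal F$ onto the region
$$0<|\lambda|\le|1-\lambda|\le1 .$$
The arc $|z|=1$ goes to $|\lambda|=|1-\lambda|$, and the sides $t=\pm\frac12$ go to $|1-\lambda|=1$. The weights (8) are therefore correctly ordered throughout $\mathcal F$, and
$$\operatorname{cn}^2\zeta=|\lambda|,\qquad l^2=\frac{|1-\lambda|-|\lambda|}{|1-\lambda|\,(1-|\lambda|)}. \tag{11}$$

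The duplication formula gives
$$\operatorname{cn}2\zeta=\frac{|\lambda|+|1-\lambda|-1}{1+|1-\lambda|-|\lambda|},$$
which is non-negative by the triangle inequality. Thus $2\zeta\le K$, and $\mu\le\pi/2$ always holds. **Equations (8)–(11) solve the model on $\mathcal F$, and by (6) on the whole half plane.**

As a check, take $t=0$. Then $\mu=\pi/2$ and $k=\sqrt{1-l^2}=\lambda/(1-\lambda)$. On this axis (2) factorizes into two Ising models with $e^{-2J}=\theta_2(2z)/\theta_3(2z)$. Landen's transformation gives $\sinh^{-2}2J=\lambda/(1-\lambda)$, so (10) reduces to the Onsager–Yang formula.

In $\mathcal F$ we have $a-b-c-d=|\theta_4|^2-|\theta_2|^2$. Both spins are thus ferromagnetically ordered for $|z|>1$, and $G_{1,0}\to\mathcal M^2>0$. The phase diagram follows.

> For $p=2$, the critical set is exactly the modular orbit of the arc $|z|=1$, $|t|\le\frac12$. Away from it the gas is massive, and the condensed charge is the one that minimizes $|n+mz|$. There is no neutral phase and no first order transition.

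### 3.3. Critical behaviour

As $\Lambda\to0$, the complementary nome $e^{-\pi^2/2\Lambda}$ is small, and (10) becomes
$$\xi^{-1}\simeq8\,e^{-\pi^2/2\Lambda}. \tag{12}$$
We also use $d\lambda/dz=i\pi\theta_3^4\,\lambda(1-\lambda)$.

*Transition lines.* Let $z=(1+\delta)z_0$, with $z_0$ in the interior of the arc. The harmonic function $\ln|(1-\lambda)/\lambda|$ vanishes on the arc, and its gradient has modulus $\pi|\theta_3|^4$. Hence (11) gives
$$l^2\simeq\frac{\pi|\theta_3|^4\,\delta}{1-|\lambda|},\qquad \zeta\to\arccos\sqrt{|\lambda|},\qquad K'\simeq\ln\frac4l .$$
Substitution in (12) yields
$$\boxed{\ \xi^{-1}\simeq8\left(\frac{\pi|\theta_3(z_0)|^4\,\delta}{16\,(1-|\lambda(z_0)|)}\right)^{\nu},\qquad \nu=\frac{\pi}{4\arccos\sqrt{|\lambda(z_0)|}}\ } \tag{13}$$
By (10), the condensate vanishes as $\delta^{\nu/8}$.

Along the arc, $|\lambda|$ increases from $\frac12$ at $z_0=i$ to $1$ at the triple point $\rho=e^{i\pi/3}$. The exponent $\nu$ therefore takes every value in $[1,\infty)$.

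*Triple points.* Put $z=\rho+i\delta e^{i\varphi}$ with $0\le\varphi<\pi/3$. At $\rho$ the three numbers $\pi|\theta_j|^4$ have a common value $\kappa$. The functions $-\ln|1-\lambda|$ and $\ln|(1-\lambda)/\lambda|$ both have gradients of modulus $\kappa$ there. They vanish along $\varphi=0$ and $\varphi=\pi/3$ respectively, and their sum is $-\ln|\lambda|$. To first order in $\delta$,
$$\ln\Big|\frac{1-\lambda}\lambda\Big|=\kappa\delta\,s_-,\qquad -\ln|\lambda|=\kappa\delta\,s_+,\qquad s_\pm=\sin\Big(\frac\pi3\pm\varphi\Big).$$

Then (11) gives $\zeta^2\simeq\kappa\delta s_+$ and $l^2\to s_-/s_+$. In terms of the arithmetic-geometric mean, $K'=\pi/[2\operatorname{agm}(1,l)]$, so that
$$\boxed{\ \ln\xi\simeq\frac{\pi^2}{4\sqrt{\kappa\delta}\ \operatorname{agm}\!\left(\sqrt{s_+},\sqrt{s_-}\right)}\ } \tag{14}$$
The other directions follow by symmetry. A singularity of Kosterlitz–Thouless form thus occurs only at the triple points. Its amplitude diverges in the directions of the three critical lines.

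## 4. Renormalization near the tangency points for $p=4$

### 4.1. Scaling equations

In this section the fugacities are small, and equal for the two flavours. After a constant is absorbed into their normalization, the equations of Carpentier (1999) read
$$\partial_\ell z=i\sum(n+mz)^2\,Y_{n,m}^2,\qquad \partial_\ell Y_{n,m}=(2-\Delta_{n,m})Y_{n,m},$$
where the sum runs over pairs $\pm(n,m)$.

All tangency points are images of $z=i$. There the only marginal fugacities are $Y=Y_{1,0}$ and $\tilde Y=Y_{0,1}$. With $z=ie^{\varepsilon-i\vartheta}$ the equations become
$$\begin{aligned}
\partial_\ell\varepsilon&=(Y^2e^{-\varepsilon}-\tilde Y^2e^{\varepsilon})\cos\vartheta, &\qquad \partial_\ell Y&=2\left(1-e^{-\varepsilon}/\cos\vartheta\right)Y,\\
\partial_\ell\vartheta&=-(Y^2e^{-\varepsilon}+\tilde Y^2e^{\varepsilon})\sin\vartheta, &\qquad \partial_\ell\tilde Y&=2\left(1-e^{\varepsilon}/\cos\vartheta\right)\tilde Y .
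\end{aligned} \tag{15}$$

The terms linear in $\varepsilon$ have opposite signs for $Y$ and $\tilde Y$. The reduced equations from which Carpentier obtained a Kosterlitz–Thouless law have equal signs. They also omit the flow of $\vartheta$, which begins at third order.

The symmetry $z\to1/\bar z$ preserves the surface $\varepsilon=0$, $Y=\tilde Y$. A modular invariant gas with $|z|=1$ starts on this surface, where
$$\partial_\ell\vartheta=-2Y^2\vartheta\,\left[1+O(Y^2,\vartheta^2)\right],\qquad \partial_\ell Y=-\vartheta^2\,Y\left[1+O(Y^2,\vartheta^2)\right]. \tag{16}$$

We must check that higher orders in the fugacities add no further cubic term.

- By charge neutrality, $\partial_\ell Y$ is odd in $Y$ and $\partial_\ell\vartheta$ is even in $Y$.
- By time reversal, $\partial_\ell Y$ is even in $\vartheta$ and $\partial_\ell\vartheta$ is odd in $\vartheta$.
- Both vanish at $Y=0$, where the theory is free.
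- Both vanish at $\vartheta=0$. There the flavours decouple, and each lies on the self-dual $\mathbb Z_4$ line of fixed points (José *et al* 1977, Lecheminant *et al* 2002).

The only cubic monomials left are those in (16), and (15) fixes their coefficients.

### 4.2. Analysis of the flow

To leading order, (16) conserves $2Y^2-\vartheta^2$. Let $Y_0$ be the bare fugacity at $z=i$, and put $\vartheta_c=\sqrt2\,Y_0$.

For $|\vartheta|>\vartheta_c$, the flow ends at $Y=0$ and $\vartheta_*^2=\vartheta^2-\vartheta_c^2$. All charges are irrelevant there, so this is the neutral phase.

For $|\vartheta|<\vartheta_c$, the flow ends on the fixed line $\vartheta=0$, at $Y_*^2=(\vartheta_c^2-\vartheta^2)/2$. Transverse to the invariant surface, (15) gives at leading order
$$\partial_\ell\varepsilon=2Y_*(Y-\tilde Y),\qquad \partial_\ell(Y-\tilde Y)=4Y_*\varepsilon .$$
The unstable eigenvalue is $\sqrt8\,Y_*$. Depending on the sign of $\varepsilon$, either $(1,0)$ or $(0,1)$ proliferates.

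> For $p=4$ and small nonzero fugacity, neighbouring phases meet along a whole arc $|\vartheta|<\vartheta_c$. Across this arc $\xi\sim|\varepsilon|^{-\nu}$, where to leading order
> $$\nu^{-1}=2\sqrt{\vartheta_c^2-\vartheta^2}. \tag{17}$$

At $\vartheta=0$ this is the non-universal exponent of José *et al* (1977).

The coefficient in (16) can be checked independently. The fixed line is the Ashkin–Teller line, whose Gaussian operators have dimensions $(\eta j^2+j'^2/\eta)/2$ and spins $jj'$ (Kadanoff and Brown 1979). The energy is $(j,j')=(2,0)$, so $\eta=1-1/(2\nu)$. The angle $\vartheta$ couples the spin one operators $(1,\pm1)$ of the two flavours. Its eigenvalue is therefore
$$2-\eta-\eta^{-1}\simeq-\frac1{4\nu^2}=-2Y_*^2 ,$$
in agreement with (16).

## 5. Phase diagram for general $p$

### 5.1. Correlation inequalities

We return to the lattice model. Equation (4) defines a Gaussian measure on a Euclidean lattice. For any such measure, with weight $e^{-q(k)}$, the function $f(\alpha)=\langle\cos\alpha\cdot k\rangle$ is positive. Regev and Stephens-Davidowitz (2017) proved that
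$$f(\alpha+\alpha')\,f(\alpha-\alpha')\ge f(\alpha)^2f(\alpha')^2 . \tag{18}$$
We use two known consequences, which Aizenman *et al* (2021) applied to height models.

- **(M1)** $f$ increases when a positive semi-definite form is added to $q$.
- **(M2)** $f$ increases when the sum is restricted to a sublattice.

Indeed, (18) and the inequality of arithmetic and geometric means show that $\cos\alpha\cdot k$ and $\cos\alpha'\cdot k$ have non-negative covariance. Expanding to second order in $\alpha'$ gives (M1). The indicator of a sublattice is an average of such cosines, which gives (M2).

By (M1), correlations increase when links are added, so their infinite volume limits exist.

Our reference is the one component Villain clock model, with weight $e^{-\pi\beta|u|^2/p}$ on $L$. It is self-dual at $\beta=1$. Write
$$C^{(j)}_\beta=\Big\langle\cos\frac{2\pi j}pP\cdot u\Big\rangle,\qquad C_\beta=C^{(1)}_\beta .$$
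All harmonics have the same type of long distance behaviour, because
$$C_\beta^{\,j^2}\le C_\beta^{(j)}\le\frac\pi2\,C_\beta\qquad(j\not\equiv0 \bmod p). \tag{19}$$

For the lower bound, put $\psi_j=-\ln C^{(j)}_\beta$. Then (18) reads $\psi_{j+1}-2\psi_j+\psi_{j-1}\le2\psi_1$, which sums to $\psi_j\le j^2\psi_1$.

For the upper bound we use the embedding of Wolff (1989). By Jacobi's product formula, the link weight decreases with the circular distance between the two spins. Take an integer $h$ with $0\le h\le p/2-1$, and fix every spin up to the reflection $s\to2h+1-s$. The remaining signs form an Ising ferromagnet in zero field. Griffiths' first inequality then shows that the difference $s_{\mathbf r'}-s_{\mathbf r}$ is at least as likely to equal $h$ as $h+1$.

The law of this difference is therefore a positive combination of a constant and of indicators of symmetric arcs. For an arc of $N<p$ points, the $j$th Fourier coefficient is $\sin(\pi jN/p)/\sin(\pi j/p)$. Since $|\sin j\omega|\le j\sin\omega$ on $[0,\pi]$, its ratio to the first coefficient is at most
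$$\frac{j\sin(\pi/p)}{\sin(\pi j/p)}\le\frac\pi2\qquad(1\le j\le p/2).$$
This proves (19).

### 5.2. Comparison with the clock model

We have $Q_z(u',u)=(u'+tu)^2/x+xu^2$. Given $\delta>0$, the following inequalities of quadratic forms hold for $R$ large enough:
$$R^{-1}u'^2+(x-\delta)u^2\ \le\ Q_z\ \le\ Ru'^2+\Big(\frac{|z|^2}x+\delta\Big)u^2,\qquad Q_z\le\Big(\frac1x+\delta\Big)u'^2+Ru^2 .$$

For a diagonal form, (5) factorizes into two clock correlations, each at most 1. We apply (M1) and let $\delta\to0$ in a fixed box. With
$$X=|z|^2/x=x+t^2/x ,$$
we obtain
$$\boxed{\ G_{n,0}\ge C^{(n)}_x,\qquad G_{0,m}\ge C^{(m)}_{1/X},\qquad G_{n,m}\le\min\left(C^{(n)}_X,\ C^{(m)}_{1/x}\right)\ } \tag{20}$$
The second inequality is the image of the first under $z\to-1/z$.

Now let $z\in\mathcal F$, so that $1/x\le X$. Inequality (18), together with $G_{n,-m}\le1$, gives $G_{n,m}\ge G_{n,0}^2G_{0,m}^2$. Combining this with (19) and (20), we find for every $(n,m)\not\equiv(0,0)$
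$$\left(C_{1/X}\right)^{2(n^2+m^2)}\le G_{n,m}\le\frac\pi2\,C_X . \tag{21}$$

Define two thresholds of the clock model, neither of which involves $\theta$:
$$x_s=\inf\{\beta:\ \inf_{\mathbf r,\mathbf r'} C_\beta>0\},\qquad 1/x_c=\sup\{\beta:\ C_\beta\text{ decays exponentially}\}.$$
They are positive and finite by the Peierls argument and the high temperature expansion. Duality suggests that $x_s=x_c$, but we do not need this. Since $C_\beta$ increases with $\beta$, equations (19)–(21) prove the following.

> For every $p\ge2$ and $z\in\mathcal F$:
>
> (a) If $x>x_s$, all test charges $(n,0)$ are screened. If $x+t^2/x<x_s$, no nonzero test charge is screened.
>
> (b) If $x>x_c$, all test charges with $m\not\equiv0$ are confined. If $x+t^2/x<x_c$, no test charge is confined.

### 5.3. Oblique and neutral phases

Put $x_*=\max(x_s,x_c)$. By (6), the oblique phase $(n,m)$ exists for every coprime pair and contains the region
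$$\frac{x}{|n+mz|^2}>x_* . \tag{22}$$
For $m\ne0$ this is the disc of diameter $1/(x_*m^2)$ tangent to the real axis at $-n/m$. These are Carpentier's discs, with the zero fugacity value $p/4$ replaced by the true clock threshold. In $\mathcal F$, the boundaries of screening and of confinement lie within $t^2/x$ of the lines $x=x_s$ and $x=x_c$.

For $p=2$ and $p=3$ the clock model is a Potts model, whose transition is sharp and occurs at the self-dual point (Beffara and Duminil-Copin 2012). Then $x_s=x_c=1$, and the discs (22) are the Ford discs, in which neighbours are tangent.

To exhibit the neutral phase, we show that
$$x_s,\ x_c\ \ge\ c_p=\frac{p\ln2}{3\pi}. \tag{23}$$
The strategy goes back to Elitzur *et al* (1979) and Fröhlich and Spencer (1981). We use two published facts.

1. The integer height model with weight $e^{-J\sum(\nabla h)^2}$ on the square lattice has unbounded variance for $J<\frac13\ln2$ (Lammers 2022, Aizenman *et al* 2021). Lammers proves delocalization on the honeycomb lattice for $J\le\ln2$. Integrating one sublattice over the reals gives the triangular lattice at coupling $J/3$, and deleting one family of links gives the square lattice. Both steps increase the variance, by (M2) and (M1).
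2. Whenever this height model is delocalized, the dual Villain rotator has non-summable correlations (Aizenman *et al* 2021).

First let $\beta<c_p$. Restrict $L$ to gradients of integer heights that vanish outside two disjoint boxes centred at $\mathbf r$ and $\mathbf r'$. By (M2), $C_\beta\le\langle\cos(2\pi h_{\mathbf r}/p)\rangle^2$, where the height model has $J=\pi\beta/p<\frac13\ln2$.

The law of $h_{\mathbf r}$ is symmetric and log-concave (Sheffield 2005). Summation by parts therefore gives
$$\left|\langle\cos(2\pi h_{\mathbf r}/p)\rangle\right|\le\frac{\operatorname{Prob}(h_{\mathbf r}=0)}{\sin(\pi/p)} .$$
By log-concavity, this probability tends to zero as the variance diverges. Hence $C_\beta\to0$ at large distance, and $x_s\ge c_p$.

Next let $1/\beta<c_p$. The $\mathbb Z_p$ model is a sublattice restriction of the $\mathbb Z_{Np}$ model with the same angular weight. By (M2) and the limit $N\to\infty$, $C_\beta$ is at least the rotator correlation at inverse temperature $\beta p/2\pi$. The dual height model has $J=\pi/(\beta p)<\frac13\ln2$. So $C_\beta$ is not summable, and $x_c\ge c_p$. This proves (23).

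The bands left undecided by (a) and (b) thus lie at heights at least of order $p$ and have width $O(1/p)$. Their hyperbolic area $\int dt\,dx/x^2$ is $O(p^{-3})$.

Finally, on the arc $|z|=1$ we have $X\le2/\sqrt3$, and $c_p>2/\sqrt3$ for $p\ge16$. Equation (21) then gives our last result.

> For $p\ge16$, on a neighbourhood of the whole modular orbit of the arc, every nontrivial $G_{n,m}$ tends to zero and none decays exponentially. Any path between two of the discs (22) crosses this massless phase.

## 6. Analogy with the quantum Hall effect

Identify $t$ with $\sigma_{xy}$ and $x$ with $\sigma_{xx}$. For $p=2$ the plateaux then fill the half plane. Two of them share a transition line exactly when $|n_1m_2-n_2m_1|=1$, since these pairs are the modular images of $(1,0)$ and $(0,1)$. The usual selection rule is thus exact in this model.

The commutation of renormalization with the modular group is assumed by Burgess and Lütken (1997) and Dolan (1999). Carpentier verified it at lowest order. By section 2.3 it holds exactly for decimation.

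However, modular symmetry does not imply superuniversality. It forces equal exponents at equivalent points, but (13) and (17) show that $\nu$ can vary along a single transition line. For $p=2$, the value $\nu=1$ is found only where the line is crossed by the semicircle joining the two plateaux.

For $p=2$ the ratios of the weights (7) depend only on $\lambda$, so the subgroup $\Gamma(2)$ leaves the normalized weights unchanged. Phases with even denominators are nevertheless present, and the relation with Hall fluids remains an analogy.

## 7. Conclusion

We have solved the modular invariant Coulomb gas at $p=2$, where the fugacity expansion does not reach the transitions. For $p=4$, the flow along the self-dual arc replaces the isolated transition points by critical arcs. For all $p$, the representation with positive weights reduces the phase diagram, up to explicit bands, to two thresholds of the clock model.

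Two questions remain open. For $p=3$ our bounds do not decide the interstices between the Ford discs, which contain the triple points. The condition $p\ge16$ is also not expected to be optimal, since the scaling dimensions suggest that the discs separate from $p=5$ on.
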